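\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^{n-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}

\title[Extremal discs and the $\bar\partial$-equation]
{Extremal discs and the $\bar\partial$-equation: a short proof of a theorem of
Baracco, Tumanov and Zampieri}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a smoothly bounded convex domain $D_1\subset\subset\C^n$, $n\ge2$, and a
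function $f\in C(\partial D_1)$. If $f$ is the boundary value of a holomorphic
function, then it extends holomorphically into every analytic disc in $D_1$ with
boundary on $\partial D_1$. Stout \cite{S77} shows that the converse holds, and
that the sections of $D_1$ by complex lines are enough for the test.

One would like to test on fewer discs, and especially to do without the small
discs near $\partial D_1$, which detect the tangential Cauchy--Riemann equations
directly. Given a second domain $D_2\subset\subset D_1$, Agranovsky and Semenov
\cite{AS} use only the lines which meet $D_2$. For concentric balls the lines
tangent to $\partial D_2$ already suffice (see Rudin \cite{R}). Globevnik and
Stout \cite{GS} conjecture the same for an arbitrary pair of convex domains.
Agranovsky \cite{A} confirms this for strictly convex domains when $f$ and both
boundaries are real-analytic.

For continuous $f$, Baracco, Tumanov and Zampieri \cite{BTZ} prove the conjecture
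with Lempert's extremal discs of $D_1$ in place of the lines. The two families
agree when $D_1$ is a ball. The purpose of this paper is to give a shorter and
more elementary proof of their theorem, in every dimension and with the same
regularity assumptions.

Following Tumanov \cite{T04}, the authors of \cite{BTZ} lift the tangent discs to
$\C^n\times\PP$. The lifts sweep out a hypersurface $S$, which bounds a wedge $W$,
and the extensions of $f$ define a function $F$ on $S$. The plan is to extend $F$
to $W$ and to show that the extension does not depend on the point of $\PP$. To
carry it out, they study the fibers of $S$ by means of Lempert's Riemann map,
foliate $S$ by CR manifolds, and approximate $F$ by entire functions near the
edge. They then propagate wedge extendibility along the discs, fill $W$ by the
continuity principle, and remove a singular set of codimension two.

We keep the lift and the plan, but need none of these steps. The observation is
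that $F$ defines a compactly supported $\dbar$-closed $(0,1)$-current on the
whole of $\C^n\times\PP$. The edge contributes nothing to its $\dbar$, because
its dimension is too small. A single Cauchy transform in $z_1$ then extends $F$
to all of $W$. Since $W$ contains $D_2\times\PP$, the extension is a function of
$z$ alone.

The Cauchy transform is used as in Ehrenpreis's proof \cite{E} of the Hartogs
theorem, and the treatment of CR functions as $\dbar$-closed currents is that of
Harvey and Lawson \cite{HL}. Two other works are close in spirit. Tumanov
\cite{T07} simplifies the proof of \cite{T04}, which concerns circles in the
plane, by using Cauchy integrals over the fibers. Agranovsky \cite{A} propagates
the degeneracy of a map from the boundaries of a family of discs to their
interiors, and Proposition~\ref{closed} below rests on an easy instance of that
idea. No result of \cite{BTZ} is assumed. Besides Lempert's theory, we use only
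elementary distribution theory, invariance of domain, and the Jordan--Brouwer
theorem.

\section{Extremal discs}

In this section $D\subset\C^n$ is a bounded domain of class $C^k$, $k\ge6$, which
is strongly convex: it has a defining function $r$ with positive definite real
Hessian. We write $\Delta$ for the unit disc,
$\langle\zeta,v\rangle=\sum\zeta_jv_j$, and
$\partial r=(\partial r/\partial z_1,\dots,\partial r/\partial z_n)$. Then
\begin{equation}\label{convex}
\Re\langle\partial r(p),p-q\rangle>0\quad\text{for distinct }p,q\in\partial D.
\end{equation}

\begin{Def}
A holomorphic map $\phi:\Delta\to D$ with $\phi'(0)\ne0$ is an \emph{extremal
disc} if $|\lambda|\le1$ whenever a holomorphic map $\psi:\Delta\to D$ satisfies
$\psi(0)=\phi(0)$ and $\psi'(0)=\lambda\phi'(0)$.
\end{Def}

We take the following facts from Lempert \cite{L81} (for the dependence on
parameters see Proposition $11'$ there). All of them are also used in \cite{BTZ}.
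\begin{itemize}
\item[(L1)] For $z\in D$ and $v\in\C^n\setminus\{0\}$ there is exactly one
extremal disc $\phi_{z,v}$ with $\phi_{z,v}(0)=z$ and $\phi_{z,v}'(0)\in\R^+v$. It
extends to an embedding of $\bar\Delta$ which sends $\partial\Delta$ into
$\partial D$. The map $(z,v)\mapsto\phi_{z,v}\in C^2(\bar\Delta)$ is of class $C^1$.
\item[(L2)] If $\phi$ is extremal, so is its reparametrization $\phi\circ m$ by
any automorphism $m$ of $\Delta$. Two distinct points of $D$ lie on an extremal
disc, which is unique up to reparametrization.
\item[(L3)] If $\phi$ is extremal, there is a continuous function $\mu>0$ on
$\partial\Delta$ such that $\tau\mu(\tau)\partial r(\phi(\tau))$ extends
holomorphically to $\Delta$.
\end{itemize}
Lempert's normalization of the extension in (L3) gives its dependence on
parameters at once.

\begin{Pro}\label{dual}
For an extremal disc $\phi$, the map
\begin{equation}\label{formula}
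\tilde\phi(\tau)=\frac{\partial r(\phi(\tau))}
{\langle\partial r(\phi(\tau)),\phi'(\tau)\rangle},\qquad|\tau|=1,
\end{equation}
is a positive multiple of $\tau\,\partial r(\phi(\tau))$ and extends
holomorphically to $\Delta$ without zeros. Moreover $\tilde\phi_{z,v}(\tau)$ is of
class $C^1$ in $(z,v,\tau)$, up to $|\tau|=1$.
\end{Pro}

\begin{proof}
On $\partial\Delta$ put $b=\tau\langle\partial r(\phi),\phi'\rangle$.
Differentiating $r(\phi(e^{i\theta}))=0$ shows that $b$ is real, and the Hopf
lemma for $r\circ\phi$ gives $b>0$. Let $\phi^*$ be the extension in (L3). The
holomorphic function $\langle\phi^*,\phi'\rangle$ equals $\mu b>0$ on
$\partial\Delta$, so it is a constant $c>0$. Hence $\tilde\phi=\phi^*/c$ and
$\langle\tilde\phi,\phi'\rangle\equiv1$, which proves the first assertion. By (L1),
the right side of \eqref{formula} is $C^1$ in $(z,v,\theta)$, where
$\tau=e^{i\theta}$. The second assertion follows, because the Poisson integral
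commutes with the derivatives in these variables, and
$\partial_\theta=i\tau\partial_\tau$ on holomorphic functions.
\end{proof}

The \emph{lift} of $\phi$ is the disc
$\hat\phi=(\phi,[\tilde\phi]):\bar\Delta\to\C^n\times\PP$. On $\partial\Delta$ we have
\begin{equation}\label{edge}
\hat\phi=\iota\circ\phi,\qquad\text{where }\iota(p)=(p,[\partial r(p)])
\text{ for }p\in\partial D.
\end{equation}
By \eqref{formula}, $\widetilde{\phi\circ m}=(\tilde\phi\circ m)/m'$, so the lift of
$\phi\circ m$ is $\hat\phi\circ m$. The uniqueness in the next statement is known,
and we include the usual proof (cf.\ \cite[Theorem 2.5]{BTZ}).

\begin{Thm}\label{lifts}
Every point of $D\times\PP$ lies on the lift of an extremal disc, which is unique
up to reparametrization. The union of the lifts $\hat\phi(\Delta)$ of the discs
which meet a given open set is open.
\end{Thm}

\begin{proof}
Put $\Lambda(z,[v])=\hat\phi_{z,v}(0)$. This is a continuous map of $D\times\PP$
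into itself, and $\hat\phi(\tau)=\Lambda(\phi(\tau),[\phi'(\tau)])$ for every
extremal disc. By (L1), both assertions follow if $\Lambda$ is a homeomorphism
onto $D\times\PP$.

Suppose that $\phi_1(0)=\phi_2(0)$ and $\tilde\phi_1(0)=\lambda\tilde\phi_2(0)$.
After rotating the parameter of $\phi_2$ we may assume $\lambda>0$. The function
\[
h=\tau^{-1}\langle\tilde\phi_1-\lambda\tilde\phi_2,\ \phi_1-\phi_2\rangle
\]
is holomorphic in $\Delta$ and $h(0)=0$. By \eqref{convex}, on $\partial\Delta$ we
have $\Re h\ge0$, with equality only where $\phi_1=\phi_2$. The mean value
property gives $\phi_1=\phi_2$. Thus $\Lambda$ is injective. By invariance of
domain it is open, and it maps each compact connected fiber $\{z\}\times\PP$
onto itself.
\end{proof}

\section{The main result}

Let $n\ge2$, let $D_1\subset\C^n$ be a domain as in \S2, and let
$D_2=\{\rho<0\}\subset\subset D_1$ be a domain, where $\rho$ is of class $C^2$ and
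$d\rho\ne0$ on $\{\rho=0\}$. A \emph{tangent disc} is an extremal disc of $D_1$
which is tangent to $\partial D_2$ at some point.

\begin{Def}
We call $D_2$ \emph{convex with respect to the extremal discs of $D_1$} if every
tangent disc meets $\bar D_2$ only at its point of tangency.
\end{Def}

\begin{Thm}\label{main}
Let $D_1$ be strongly convex and of class $C^k$, $k\ge6$. Let
$D_2\subset\subset D_1$ be of class $C^2$ and convex with respect to the extremal
discs of $D_1$. Suppose that $f\in C(\partial D_1)$ and that, for every tangent
disc $\phi$, the function $f\circ\phi|_{\partial\Delta}$ extends holomorphically
to $\Delta$. Then $f$ is the boundary value of a function holomorphic in $D_1$ and
continuous on $\bar D_1$.
\end{Thm}

\begin{Rem}
In \cite[Theorem 3.2]{BTZ} it is assumed that $\rho(\phi(\tau))\ge c|\tau|^2$,
with $c>0$, for each disc tangent at $\phi(0)$. This implies our hypothesis, so
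Theorem~\ref{main} contains that result.
\end{Rem}

\noindent\emph{Proof of Theorem \ref{main}.}
Put $Y=\C^n\times\PP$ and $N=\dim_\C Y=2n-1\ge3$. The tangent discs are
parametrized by the projectivized complex tangent bundle $T$ of $\partial D_2$,
and their points by the disc bundle
\[
M=\{(z,[v],\tau v):\ z\in\partial D_2,\ \langle\partial\rho(z),v\rangle=0,\
|v|=1,\ \tau\in\bar\Delta\}
\]
over $T$. This is a compact $C^1$ manifold with boundary, of dimension $2N-1$. It
is oriented, because $\partial D_2$ is oriented and the fibers are complex. We
denote its interior by $M^\circ$. Define
\[
\Phi:M\to Y,\qquad\Phi(z,[v],\tau v)=\hat\phi_{z,v}(\tau).
\]
This map is well defined since $\phi_{z,e^{i\theta}v}(\tau)=\phi_{z,v}(e^{i\theta}\tau)$,
and it is $C^1$ by Proposition~\ref{dual}.

Let $F:M\to\C$ be given on each disc by the holomorphic extension of
$f\circ\phi_{z,v}$. By the maximum principle, $F$ is continuous and
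$|F|\le\max|f|$. After adding a constant to $f$, we may assume that $F$ has no
zeros. Finally, put
\[
S=\Phi(M^\circ),\qquad\E=\iota(\partial D_1),\qquad\Sigma=S\cup\E,
\]
and let $W$ be the union of the lifts $\hat\phi(\Delta)$ of the extremal discs
which meet $D_2$. By Theorem~\ref{lifts}, $W$ is open and contains
$D_2\times\PP$. By \eqref{edge}, $\Phi(\partial M)\subset\E$, so $\Sigma$ is a
compact set of measure zero.

\begin{Lem}\label{sides}
The manifold $M^\circ$ is connected and $\Phi$ maps it homeomorphically onto $S$.
The set $Y\setminus\Sigma$ has two components, one of which is $W$.
\end{Lem}

\begin{proof}
Every point of $\partial D_2$ is joined to $\partial D_1$, through the complement
of $\bar D_2$, by a radius of a tangent disc. Hence this complement has no bounded
component. It follows that $\partial D_2$ is connected, and so is $M^\circ$.

A point of $S$ determines its disc by Theorem~\ref{lifts}, and the disc determines
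its point and direction of tangency by the convexity of $D_2$. So $\Phi$ is
injective on $M^\circ$. It is also proper as a map into the connected manifold
$Z=Y\setminus\E$. Thus $S$ is a connected topological hypersurface, closed in $Z$.
By the Jordan--Brouwer theorem, $Z\setminus S=Y\setminus\Sigma$ has at most two
components. (This form of the theorem follows from the duality
$H_1(Z,Z\setminus S;\Z_2)\cong H_c^{2N-1}(S;\Z_2)\cong\Z_2$; see
\cite[\S6.9]{Sp}.)

An extremal disc is tangent if and only if it meets $\bar D_2$ but not $D_2$. By
Theorem~\ref{lifts}, we therefore have $W=K\setminus\Sigma$, where $K$ is the
compact set
\[
K=\{\hat\phi_{z,v}(\tau):\ z\in\bar D_2,\ |v|=1,\ \tau\in\bar\Delta\}.
\]
So $W$ is nonempty, bounded, and both open and closed in the unbounded set
$Y\setminus\Sigma$. The lemma follows.
\end{proof}

We denote the unbounded component by $V$. Define a $(0,1)$-current $\Theta$ on $Y$ by
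\[
\Theta(\gamma)=\int_MF\,\Phi^*\gamma
\quad\text{for smooth $(N,N-1)$-forms $\gamma$}.
\]
Its coefficients are measures supported in $\Sigma$.

\begin{Pro}\label{closed}
$\dbar\Theta=0$ on $Y$.
\end{Pro}

\begin{proof}
For a smooth $(N,N-2)$-form $\psi$ on $Y$ we have $\dbar\psi=d\psi$, so we must
show that $\int_MF\,\Phi^*d\psi=0$. Below, $d$ is taken in the sense of
distributions. As one sees by mollifying, the Leibniz rule and Stokes' formula
hold for continuous forms with continuous differentials, and $d$ commutes with
the pull-back of smooth forms by $C^1$ maps.

Over a coordinate ball $B$ of $T$ choose $z(t)$ and a unit vector $v(t)$, of class
$C^1$ in $t\in B$. This identifies the part of $M$ over $B$ with
$B\times\bar\Delta$. Put $\phi_t=\phi_{z(t),v(t)}$, and let $\Omega$ be the
pull-back by $(t,\tau)\mapsto(\phi_t(\tau),\tilde\phi_t(\tau))$ of the form
\[
\omega=dz_1\wedge\dots\wedge dz_n\wedge\sum_{j=1}^n(-1)^{j-1}\zeta_j
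\bigwedge_{l\ne j}d\zeta_l
\]
on $\C^n\times(\C^n\setminus\{0\})$. Where $\zeta_1\ne0$, $\omega$ is $\zeta_1^n$
times the holomorphic volume form of the chart
$(z,\zeta_2/\zeta_1,\dots,\zeta_n/\zeta_1)$ of $Y$, and similarly in the other
charts. We claim that
\begin{equation}\label{CR}
d(F\Omega)=F\,d\Omega,
\end{equation}
first on $B\times\partial\Delta$ and then on $B\times\Delta$.

\smallskip\noindent{\bf(a)}
On $B\times\partial\Delta$ the map $\Phi$ factors through the $N$-dimensional
manifold $\partial D_1$, by \eqref{edge}. So $\Omega$ is there locally a multiple
of the pull-back of a form of top degree on $\partial D_1$. If
$h\in C^1(\partial D_1)$ and $H(t,\tau)=h(\phi_t(\tau))$, then $dH\wedge\Omega=0$,
that is, $d(H\Omega)=H\,d\Omega$. Letting $h\to f$ uniformly, we get \eqref{CR} on
$B\times\partial\Delta$.

\smallskip\noindent{\bf(b)}
The forms $\alpha=F\Omega$ and $\beta=F\,d\Omega$ are continuous on
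$B\times\bar\Delta$, do not involve $d\bar\tau$, and have coefficients holomorphic
in $\tau$. Average their pull-backs by the maps
$(t,\tau)\mapsto(t+s,e^{i\theta}\tau)$ against a smooth approximate identity in
$(s,\theta)$. Over any smaller ball this gives forms $\alpha_\varepsilon$,
$\beta_\varepsilon$ of the same kind, smooth up to $|\tau|=1$, which converge
uniformly to $\alpha$, $\beta$. The form $d\alpha_\varepsilon-\beta_\varepsilon$
is again of the same kind, and by (a) its restriction to $|\tau|=1$ is zero. Since
the $dt_j$ and $d\tau$ are linearly independent on $B\times\partial\Delta$, all
its coefficients vanish for $|\tau|=1$, hence for $|\tau|\le1$. Letting
$\varepsilon\to0$, we get \eqref{CR} on $B\times\Delta$.

\smallskip
Now let $\kappa\in C^1_c(B)$. Since $\psi$ has type $(N,N-2)$, its pull-back to
$\C^n\times(\C^n\setminus\{0\})$ is the product of $\omega$ and a smooth form.
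Hence $\kappa\,\Phi^*\psi=\Omega\wedge\eta$, where $\eta$ and $d\eta$ are
continuous. By \eqref{CR}, $F\,d(\Omega\wedge\eta)=d(F\Omega\wedge\eta)$, and
Stokes' formula gives
\[
\int_{B\times\Delta}F\,d(\kappa\,\Phi^*\psi)
=\int_{B\times\partial\Delta}\kappa F\,\Phi^*\psi=0.
\]
The last integrand vanishes because $\psi$ has degree $2N-2>N=\dim\E$. Summing
over a partition of unity on $T$ completes the proof.
\end{proof}

\noindent\emph{End of proof of Theorem \ref{main}.}

\smallskip\noindent{\bf(a)} \emph{We solve $\dbar U=\Theta$.}
Write $\Theta=\sum\Theta_j\,d\bar w_j$, where $w_1=z_1$ and $w_2,\dots,w_N$ are
local coordinates on $\C^{n-1}\times\PP$. The coefficient $\Theta_1$ is globally
defined. Put
\[
U=\frac1{\pi z_1}*\Theta_1,
\]
the convolution being in $z_1$ only. By Proposition~\ref{closed},
\[
\frac{\partial U}{\partial\bar w_j}
=\frac1{\pi z_1}*\frac{\partial\Theta_1}{\partial\bar w_j}
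=\frac1{\pi z_1}*\frac{\partial\Theta_j}{\partial\bar z_1}=\Theta_j .
\]
Thus $\dbar U=\Theta$, and $U$ is holomorphic on $W\cup V$. It vanishes for large
$|z_2|$, hence on $V$. The distribution $U$ is a locally integrable function.
Indeed, its Laplacian is $4\sum\partial\Theta_j/\partial w_j$, so locally it
differs by a harmonic function from a sum of convolutions of measures with first
derivatives of the Newtonian kernel, and these derivatives are locally integrable.

\smallskip\noindent{\bf(b)} \emph{On $W$, the function $U$ comes from a
holomorphic function $g$ on $D_1$.}
On $D_2\times\PP$ the function $U$ does not depend on $[\zeta]$, because $\PP$ is
compact. Since $W$ is connected, the derivatives of $U$ along $\PP$ vanish
throughout $W$.

Fix $a\in D_2$. By (L2), over each $z\in D_1\setminus\{a\}$ the compact set
$\{\hat\phi_{a,v}(\tau):|v|=1,\ \tau\in\bar\Delta\}$ has exactly one point
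$(z,\sigma(z))$, and this point lies in $W$. The map $\sigma$ has closed graph and
compact target, so it is continuous. Therefore $g(z)=U(z,\sigma(z))$ locally
coincides with $U(z,[\zeta])$ for a fixed $[\zeta]$, and is holomorphic on
$D_1\setminus\{a\}$. It agrees with $U$ over $D_2\setminus\{a\}$, so it is
holomorphic at $a$ too. Regard $g$ as a function on $D_1\times\PP$. By the
identity theorem $U=g$ on $W$. As $\Sigma$ has measure zero, we conclude that
\begin{equation}\label{U}
U=g\chi\quad\text{on }D_1\times\PP,
\end{equation}
where $\chi$ is the characteristic function of $W$.

\smallskip\noindent{\bf(c)} \emph{Up to a constant sign, $F=g\circ\Phi$ on $M^\circ$.}
Since $\Phi$ is injective on $M^\circ$, the constant rank theorem shows that it is
an immersion on a dense open subset. Near the image of a point of this subset,
$S$ is a $C^1$ hypersurface $\{s=0\}$, and $\chi$ is constant on each of its two
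sides. Let $[S]^{0,1}$ denote integration of $(N,N-1)$-forms over this
hypersurface. By Stokes' formula, $\dbar\chi=\epsilon[S]^{0,1}$ with a constant
$\epsilon\in\{0,1,-1\}$. Applying $\dbar$ to \eqref{U}, we find
\[
(F\circ\Phi^{-1})\,[S]^{0,1}=\Theta=\epsilon g\,[S]^{0,1}.
\]
Now $[S]^{0,1}$ is the surface measure times the nowhere vanishing form
$\pm\dbar s/|ds|$. Hence $F=\epsilon\,g\circ\Phi$ near the point considered, and
$\epsilon\ne0$ because $F$ has no zeros. So the continuous function
$(g\circ\Phi)/F$ equals $\pm1$ on a dense subset of the connected manifold
$M^\circ$, and is constant. Replacing $g$ by $-g$ if necessary, we have
$F=g\circ\Phi$.

\smallskip\noindent{\bf(d)} \emph{The boundary values of $g$ are $f$.}
Let $z^\nu\in D_1$ tend to $p\in\partial D_1$, and choose
$[\zeta]\ne[\partial r(p)]$. Then $(p,[\zeta])\in V$. For large $\nu$, the
connected fiber $\{z^\nu\}\times\PP$ therefore meets $V$, and it meets $W$ at
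$(z^\nu,\sigma(z^\nu))$. So it contains a point $\Phi(m_\nu)\in S$, and
$g(z^\nu)=F(m_\nu)$ by (c). If $m$ is a limit point of $(m_\nu)$ in the compact
manifold $M$, then $\Phi(m)$ lies over $p$. Hence $m\in\partial M$ and
$F(m)=f(p)$. Thus $g(z^\nu)\to f(p)$, and the theorem is proved.
\qed

\begin{Rem}
Steps (a) and (b) of Proposition~\ref{closed} are local in the family of discs,
but the Cauchy transform uses the whole compact family $T$. For this reason the
proof does not recover the local variant of the theorem given in
\cite[Remark 3.6]{BTZ}.
\end{Rem}

\end{document}
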